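\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\RR{\mathbb R}
\def\eps{\varepsilon}
\def\pa{\partial}
\def\Hz{\mathcal H_z}
\def\Hx{\mathcal H_x}
\def\tO{\widetilde{\mathcal O}}
\def\cO{\mathcal O}
\def\sd{\mathsf d}
\def\se{\mathsf e}
\def\sg{\mathsf g}
\def\sh{\mathsf h}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Dimension reduction beyond caustics]{Dimension reduction for anisotropic Bose--Einstein condensates beyond caustics: validity, breakdown and a transmission law}
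\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the three-dimensional Gross--Pitaevskii equation in an anisotropic harmonic trap, in the joint limit of strong confinement ($\eps\to0$) and strong interaction (semiclassical parameter $\alpha\to0$). Bao, Le Treust and M\'ehats justified dimension reduction for short times, before any caustic. We study what happens at and after the caustics created by quadratic phases, for amplitudes of any size. If $\eps^2\le\alpha^{1+\delta}$, the reduced equation is valid on every bounded time interval. This covers astigmatic disk-shaped condensates with a fixed coupling constant. The exponent is sharp: for a cigar-shaped condensate at rest with a fixed coupling constant, dimension reduction is false at the first focus. For clouds that are more dilute by a logarithmic factor, we find the law that replaces it, for arbitrary transversal profiles and any ratio between the parameters. Beyond caustics, the two limits do not commute.
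\end{abstract}
\maketitle

\section{Introduction and main results}

A condensate held in a very flat or very elongated trap is usually described by a Gross--Pitaevskii equation (GPE) in dimension two or one. For weak interactions this reduction is well understood \cite{BMSW,BCM,MS}. When the coupling constant is kept fixed, the reduced equation becomes semiclassical, and its justification is the problem raised by Bao, Le Treust and M\'ehats in \cite{BLM}. They solved it for WKB data on a short time interval, on which the phase is smooth, and showed that the confinement limit and the semiclassical limit commute there.

In a harmonic trap, however, every WKB state forms a caustic in less than half a period. The density is then large, and it is not clear that the transversal motion stays frozen. The aim of this paper is to decide whether dimension reduction survives. We do so for quadratic phases, and the answer depends on the geometry.

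\subsection{Scaling assumptions}
Let $(n,d)=(2,1)$ (disk) or $(n,d)=(1,2)$ (cigar). The dimensionless GPE on $\RR^n\times\RR^d$ is
\[
i\pa_t\widetilde\Psi=-\tfrac12\Delta\widetilde\Psi+\tfrac12\big(|\tilde x|^2+\eps^{-4}|\tilde z|^2\big)\widetilde\Psi+\beta|\widetilde\Psi|^2\widetilde\Psi,\qquad\|\widetilde\Psi\|_{L^2}=1,
\]
with $\beta>0$. For a cloud of initial size $\alpha^{-1/2}$, set $x=\alpha^{1/2}\tilde x$ and $z=\tilde z/\eps$, preserve the $L^2$ norm and subtract the transversal zero-point energy. This gives
\begin{equation}\label{gpe}
i\pa_t\Psi=\frac1{\eps^2}\Hz\Psi+\frac1\alpha\Hx\Psi+\lambda|\Psi|^2\Psi,\qquad\lambda=\beta\eps^{-d}\alpha^{n/2},
\end{equation}
where $\Hz=\frac12(-\Delta_z+|z|^2-d)$ and $\Hx=\frac12(-\alpha^2\Delta_x+|x|^2)$. The regime of \cite{BLM} is $\lambda=1$. In that regime a fixed $\beta$ means
\[
\alpha=\eps/\beta\quad\text{(disk)},\qquad\alpha=\eps^4/\beta^2\quad\text{(cigar)}.
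\]
Let $\omega_0=\pi^{-d/4}e^{-|z|^2/2}$, let $P$ be the orthogonal projection on the functions $\varphi(x)\omega_0(z)$, and set
\[
\gamma=\int\omega_0^4=(2\pi)^{-d/2},\qquad\Lambda=\log\frac1\alpha,\qquad\kappa=\frac{\eps^2}\alpha .
\]
Data in the range of $P$ are called polarized. For them, the reduced equation is
\begin{equation}\label{red}
i\pa_t\varphi=\alpha^{-1}\Hx\varphi+\lambda\gamma|\varphi|^2\varphi .
\end{equation}

We take
\begin{equation}\label{data}
\Psi(0)=A_0(x,z)e^{iS_0(x)/\alpha},\qquad S_0(x)=\tfrac12\sum_{j=1}^nc_jx_j^2,\qquad c_1\ne c_2\ \text{ if }n=2,
\end{equation}
with $A_0$ in the Schwartz class $\mathcal S$ and $\|A_0\|_{L^2}=1$. Up to a rotation, this is any quadratic form with simple eigenvalues. The equations are defocusing and energy subcritical, so their solutions are global and stay in $\mathcal S$.

Put $J_j(t)=\cos t+c_j\sin t$ and $J=\prod_jJ_j$. The \emph{focal times} are the positive zeros $t_1<t_2<\cdots$ of $J$, and $t_0=0$. These zeros are simple. We denote by $j_k$ the index such that $J_{j_k}(t_k)=0$, and we set $g_k=1/|J'(t_k)|$. The linear evolution
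\[
U(t)f=e^{-it\Hx/\alpha}\big(fe^{iS_0/\alpha}\big)
\]
is given for $t_k<t<t_{k+1}$ by Mehler's formula in lens form:
\begin{equation}\label{lens}
U(t)f(x)=\frac{e^{-ik\pi/2}}{|J(t)|^{1/2}}\,e^{iS(t,x)/\alpha}\,(M_tf)(y),\qquad y_j=\frac{x_j}{J_j(t)},
\end{equation}
where
\[
S=\sum_j\frac{J_j'}{2J_j}x_j^2,\qquad M_t=\exp\Big(\frac i2\sum_j\frac{\alpha\sin t}{J_j}\pa_{y_j}^2\Big).
\]

\subsection{Heuristics}
As in \cite{BCM,BLM}, let
\[
F(\vartheta,f)=e^{i\vartheta\Hz}\big(|e^{-i\vartheta\Hz}f|^2e^{-i\vartheta\Hz}f\big),\qquad F_{av}(f)=\frac1{2\pi}\int_0^{2\pi}F(\vartheta,f)\,d\vartheta .
\]
As long as $|t-t_k|\gg\alpha$, the operator $M_t$ is close to the identity. The filtered amplitude $b$ then obeys, along each ray,
\[
i\pa_tb\approx\frac{\lambda}{|J(t)|}F\Big(\frac t{\eps^2},b\Big),\qquad\frac1{|J(t)|}\sim\frac{g_k}{|t-t_k|}.
\]
Diffraction cuts off the singularity at $|t-t_k|\sim\alpha$. This time has to be compared with the transversal period $\eps^2$.

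\subsubsection*{a) The case $\eps^2\ll\alpha$}
The transversal oscillations are the fastest motion, even at the focus, so averaging should persist. The crossing is then a long range scattering problem for the one-dimensional cubic equation. For $\lambda=1$ there are two obstacles. First, Gronwall's lemma loses a factor $\alpha^{-C}$, where $C$ grows with the amplitude, and this exceeds the gain due to confinement. Second, the wave reaches the focus with a nonlinear phase of size $\Lambda$, so the scattering data are unbounded.

\subsubsection*{b) The case $\alpha\ll\eps^2$}
For $\alpha\ll|t-t_k|\ll\eps^2$ the transversal oscillator has no time to move, and $F$ cannot be averaged. The wave is multiplied by a phase that depends on $z$, of size $\lambda\log\kappa$. This should throw it out of the ground mode.

\subsection{Main results}
We write $\|\cdot\|_m$ for the norm of
\[
B^m=\{f\in H^m:\ (|x|+|z|)^mf\in L^2\}.
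\]
Errors are measured after applying $U(t)^{-1}$. For $m=0$ this is the $L^2$ norm. Before the first focal time it is equivalent to the norm $\|e^{-iS/\alpha}\cdot\|_m$ used in \cite{BLM}.

\subsubsection{Dimension reduction for all times}
For $a\in\mathcal S(\RR^n)$, set $\nu_k=\gamma g_k|a|^2$ and
\begin{align}
\Xi_k(y)&=2\arg\Gamma\big(1+i\nu_k(y)\big)+2\int_\RR\sgn(p)\log|p|\;(\pa_{j_k}\nu_k)(y+pe_{j_k})\,dp,\label{Xi}\\
\Theta(t,y)&=-\gamma|a(y)|^2\ell(t)+\sum_{0<t_k<t}\Xi_k(y).\notag
\end{align}
Here $\ell(t)$ is the integral of $1/|J|$ over $[0,t]$, with the intervals $|t'-t_k|<\alpha\sin^2t_k$ removed.

\begin{theorem}\label{th1}
Let $\lambda=1$, let $A_0=a(x)\omega_0(z)$, and let $\varphi$ solve \eqref{red} with $\varphi(0)=ae^{iS_0/\alpha}$. For all $T,\delta,\eta>0$ and $m\in\mathbb N$, there are $C,\alpha_0>0$ such that, if $\alpha\le\alpha_0$ and $\eps^2\le\alpha^{1+\delta}$, then
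\begin{equation}\label{est1}
\sup_{0\le t\le T}\big\|U(t)^{-1}\big(\Psi(t)-\varphi(t)\omega_0\big)\big\|_m\le C\alpha^{-\eta}\Big(\frac{\eps^2}\alpha+\alpha\Big)^{1/2}.
\end{equation}
On compact subsets of $(t_k,t_{k+1})$, up to an error of the same size in $L^2$,
\begin{equation}\label{formula}
\Psi(t,x,z)\simeq\frac{e^{-ik\pi/2}}{|J(t)|^{1/2}}\,e^{iS(t,x)/\alpha}\,a(y)e^{i\Theta(t,y)}\,\omega_0(z),\qquad y_j=\frac{x_j}{J_j(t)} .
\end{equation}
In particular, for the disk with any fixed $\beta>0$, dimension reduction holds on $[0,T]$ with error $\cO(\eps^{1/2-\eta})$.
\end{theorem}

\subsubsection{Breakdown}
The exponent $1$ in the condition $\eps^2\le\alpha^{1+\delta}$ cannot be lowered.

\begin{theorem}\label{th2}
Let $\lambda=1$, $(n,d)=(1,2)$, $S_0=0$ and $A_0=a(x)\omega_0(z)$. There are $c,\eps_0>0$, depending only on $a$, such that, if $\eps\le\eps_0$ and $\eps^2\ge\alpha\log^2\eps$, then
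\[
\sup_{0\le t\le\pi/2}\|(1-P)\Psi(t)\|_{L^2}\ge c,\qquad\sup_{0\le t\le\pi/2}\langle\Hz\Psi(t),\Psi(t)\rangle\ge c\sqrt{\log\kappa}-1 .
\]
In particular, for the cigar with any fixed $\beta>0$, no function of the form $\varphi(t,x)\omega_0(z)$ approximates $\Psi$ in $L^\infty([0,\pi/2];L^2)$ as $\eps\to0$.
\end{theorem}

\subsubsection{The transmission law}
By the heuristics above, the effect of a focus has a finite limit when $\lambda$ is of order $1/\Lambda$. In this regime we can describe the solution for every transversal profile and every ratio of the two parameters. Let $\mathcal F^\tau$ be the flow of $i\pa_\tau A=F_{av}(A)$, which is global on $\mathcal S$ by Lemma \ref{flow}. Let $\mathcal K^\tau(A)=Ae^{-i\tau|A|^2}$.

\begin{theorem}\label{th3}
Let $\mu>0$ and $\lambda=\mu/\Lambda$, let $A_0\in\mathcal S(\RR^3)$ be arbitrary, and set
\[
\theta=\min\Big(1,\frac{\log\eps^2}{\log\alpha}\Big).
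\]
Define $A(t)$ by $A(0)=A_0$, by $i\pa_tA=\eps^{-2}\Hz A$ between focal times, and by
\begin{equation}\label{law}
A(t_k^+)=\mathcal F^{\mu g_k\theta}\circ\mathcal K^{2\mu g_k(1-\theta)}\circ\mathcal F^{\mu g_k\theta}\,\big(A(t_k^-)\big).
\end{equation}
For every $m$ and every compact set $\mathcal I\subset[0,\infty)$ without focal times, there is $C$ such that, for all small $\eps$ and $\alpha$,
\[
\sup_{t\in\mathcal I}\|U(t)^{-1}\Psi(t)-A(t)\|_m\le C/\Lambda .
\]
\end{theorem}

Letting $\eps\to0$ first gives $\theta=1$, and \eqref{law} is the averaged flow. Letting $\alpha\to0$ first gives $\theta=0$, and \eqref{law} is a pointwise phase shift. So the two limits do not commute. The cigar with fixed $\beta$ lies half way, and there the damage lasts and can be almost total.

\begin{corollary}\label{cor}
In Theorem \ref{th3}, let $(n,d)=(1,2)$, $S_0=0$ and $A_0=a\omega_0$. Let $\alpha\to0$ with $\beta$ fixed, so that $\eps^2=\beta\alpha^{1/2}\Lambda/\mu$. Then, for every $t\in(\pi/2,3\pi/2)$,
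\[
\langle\Hz\Psi(t),\Psi(t)\rangle\longrightarrow\frac{2\mu^2}{9\pi^2}\int_\RR|a|^6,\qquad\|P\Psi(t)\|^2_{L^2}\longrightarrow p(\mu)<1 .
\]
Moreover, $p(\mu)\to0$ as $\mu\to\infty$.
\end{corollary}

\begin{remark}[Earlier work on caustics]
Carles described nonlinear crossings by scattering operators at a focal line \cite{Ca00}, and at the repeated foci of the harmonic oscillator \cite{Ca03}. The nonlinearity is short range in those papers, and \cite{Ca03} explicitly leaves out the long range case. In \cite{Ca01} he treated one focus of the one-dimensional cubic equation, without potential and for small data, and found the phase shift of order $\log\alpha$. The function \eqref{Xi} comes from the Zakharov--Manakov formula \cite{ZM}, proved by Deift and Zhou \cite{DZ}. Modified wave operators for large data are constructed in \cite{LS,KM,SW}. We need a quantitative version, and we obtain it from a high order expansion, as in \cite{LS}. To our knowledge, dimension reduction in the joint limit had been neither proved nor disproved beyond a caustic.
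\end{remark}

\begin{remark}[What is not proved]
We do not treat non-quadratic phases, nor the point focus $c_1=c_2$ of the disk, which is supercritical. For $\lambda=1$ and $\eps^2\gg\alpha$ we prove breakdown, but we do not describe the solution after the focus. The range $\alpha^{1+o(1)}\le\eps^2<\alpha\log^2\eps$ also remains open for $\lambda=1$.
\end{remark}

The main point in the proof of Theorem \ref{th1} is that the exponent in the loss $\alpha^{-C}$ does not depend on the number of derivatives. Interpolation then makes derivative losses harmless, and a triangular structure of the ray equation removes the loss in $L^2$. Theorem \ref{th2} rests on a modulated energy, in the spirit of \cite{LZ}, corrected by a normal form.

Section \ref{sec2} collects the basic estimates. Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}.

\section{The profile equation}\label{sec2}

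Fix $T>0$, which we may assume is not a focal time. Let
\[
\sd(t)=\min_{k\ge1}|t-t_k|,\qquad\rho=\alpha+\sd .
\]
On $[0,T]$, $|J|$ is comparable to $\sd$, and $\int_0^T\rho^{-1}\le C\Lambda$. Constants never depend on $\eps$ or $\alpha$.

Let $Z$ denote any of the operators $y_j$, $-i\pa_{y_j}$, $z_j$, $-i\pa_{z_j}$, and let $Z^I$ be a product of $|I|$ of them. We use the norm $\|f\|_m=\sum_{|I|\le m}\|Z^If\|_{L^2}$. It is equivalent to the norm of the domain of the power $m/2$ of the harmonic oscillator. Hence $m\mapsto\|f\|_m$ is log-convex up to constants, and $e^{i\vartheta\Hz}$ is bounded on $B^m$ uniformly in $\vartheta$.

Set $\mathcal U(t)=e^{-it\Hz/\eps^2}U(t)$ and $b=\mathcal U(t)^{-1}\Psi$. Then
\begin{equation}\label{profile}
i\pa_tb=\lambda\mathcal N_t(b),\qquad\mathcal N_t(f_1,f_2,f_3)=\mathcal U^{-1}\big(\mathcal Uf_1\,\overline{\mathcal Uf_2}\,\mathcal Uf_3\big),
\end{equation}
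where $\mathcal N_t(f)=\mathcal N_t(f,f,f)$. For functions of $y$ alone, $N_t$ is defined in the same way with $U$. Thus $P\mathcal N_t(f\omega_0)=\gamma N_t(f)\omega_0$. By \eqref{lens},
\begin{equation}\label{Nout}
\mathcal N_t(f)=|J|^{-1}M_t^{-1}F(t/\eps^2,M_tf),\qquad N_t(f)=|J|^{-1}M_t^{-1}\big(|M_tf|^2M_tf\big).
\end{equation}

Near $t_k$ we use another form. Relabel the coordinates so that $j_k=1$, and write $y=(y_1,y')$. Let $M'$ be the factor of $M_t$ acting on $y'$, so that $\|(M'-1)f\|_m\le C\alpha\|f\|_{m+2}$. If $n=1$, then $y'$ is absent, $M'=1$ and $J_2=1$. Define
\[
s=-\frac{J_1(t)}{\alpha\sin t},\qquad E_sf(X,y')=\frac1{\sqrt{2\pi}}\int e^{iXy_1-isy_1^2/2}f(y_1,y')\,dy_1,
\]
and $T_s(f_1,f_2,f_3)=E_s^{-1}(E_sf_1\,\overline{E_sf_2}\,E_sf_3)$. Then $ds/dt=1/(\alpha\sin^2t)$, and
\begin{equation}\label{Es}
E_sf(X,y')=(is)^{-1/2}e^{iX^2/2s}\big(e^{-i\pa_1^2/2s}f\big)(X/s,y').
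\end{equation}
Comparing with \eqref{lens}, and setting $g=|\sin t|/|J_2|$, we find
\begin{equation}\label{Nin}
\frac{dt}{ds}N_t(f)=g\,M'^{-1}T_s(M'f),\qquad\frac{dt}{ds}\|U(t)f\|_{L^\infty}^2=g\,\|E_sM'f\|^2_{L^\infty}.
\end{equation}
The identity $J_1\cos t-J_1'\sin t=1$ gives $g(t_k)=g_k$, so $g=g_k+\cO(\alpha|s|)$.

\begin{lemma}\label{basic}
Let $m\ge4$ and $t\in[0,T]$.
\begin{enumerate}
\item[(i)] The following Leibniz rule holds, and it also holds for $N_t$, $T_s$, $F$ and $F_{av}$:
\[
Z\mathcal N_t(f_1,f_2,f_3)=\mathcal N_t(Zf_1,f_2,f_3)-\mathcal N_t(f_1,Zf_2,f_3)+\mathcal N_t(f_1,f_2,Zf_3).
\]
\item[(ii)] We have
\[
\|\mathcal U(t)f\|^2_{L^\infty}\le C\rho^{-1}\|f\|_2^2,\qquad\|\mathcal N_t(f_1,f_2,f_3)\|_m\le C\rho^{-1}\prod\|f_i\|_m .
\]
The same holds for $U$ and $N_t$, and for $E_s$ and $T_s$ with $1+|s|$ in place of $\rho$.
\item[(iii)] If $\sd(t)\ge\alpha$, then
\[
\big\|\mathcal N_t(f_1,f_2,f_3)-|J|^{-1}F(t/\eps^2,f_1,f_2,f_3)\big\|_m\le C\alpha\,\sd^{-2}\prod\|f_i\|_{m+2}.
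\]
The same holds for $N_t$, with $f_1\bar f_2f_3$ in place of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\mathcal UZ\mathcal U^{-1}$ is a real linear combination of coordinates and momenta. Each of these satisfies the rule (i) on the product $f_1\bar f_2f_3$.

For the $L^\infty$ bound we use $H^2\subset L^\infty$. If $\sd\ge\alpha$, apply it in \eqref{lens}. If $\sd\le\alpha$, apply it in \eqref{Nin}, noting that $\|E_sM'f\|_{H^2}\le C\|f\|_2$. The trilinear bound follows from (i), by putting the factor with the most letters $Z$ in $L^2$ and the other two in $L^\infty$.

Finally, (iii) follows from \eqref{Nout}. Indeed, for $\sd\ge\alpha$ the operator $M_t$ is bounded on $B^m$, and $\|(M_t-1)f\|_m\le C\alpha\,\sd^{-1}\|f\|_{m+2}$.
\end{proof}

\section{Proof of Theorem \ref{th1}: dimension reduction through the foci}\label{sec3}

A quantity is said to be $\tO(X)$ if it is bounded by $C_\eta\alpha^{-\eta}X$ for every $\eta>0$. A function is $\tO(X)$ if each of its norms $\|\cdot\|_m$ is. For instance, $\Lambda^C$ and $\exp(C\Lambda^{8/9})$ are $\tO(1)$.

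\subsection{The model problem at a focus}
For $\sg>0$, consider
\begin{equation}\label{model}
i\pa_sV=\sg\,T_s(V).
\end{equation}
For each $y'$, this says that $v=E_sV$ solves $i\pa_sv+\frac12\pa_X^2v=\sg|v|^2v$. By \eqref{Es}, for $s\neq0$ the function $W=e^{-i\pa_1^2/2s}V$ solves
\begin{equation}\label{eqW}
i\pa_sW=-\frac1{2s^2}\pa_1^2W+\frac{\sg}{|s|}|W|^2W .
\end{equation}
The map $V(s,y_1,y')\mapsto\overline{V(-s,-y_1,y')}$ preserves \eqref{model}. We use complete integrability only through the following result.

\begin{theorem}[Deift--Zhou {\cite[Theorem 1.10 and Section 3]{DZ}}]\label{DZ}
The map that sends $q_0\in B^1(\RR)$ to its Zakharov--Shabat reflection coefficient $r$ is injective. Let $q$ solve $iq_t+q_{xx}=2|q|^2q$ with $q(0)=q_0$, and let $\nu=-\frac1{2\pi}\log(1-|r|^2)$. As $t\to+\infty$, uniformly in $x$,
\[
q(t,x)=t^{-1/2}\mathsf a(\xi)\,e^{ix^2/4t-i\nu(\xi)\log2t}+o(t^{-1/2}),\qquad\xi=x/2t,
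\]
where $|\mathsf a|^2=\nu/2$ and
\[
\arg\mathsf a(\xi)=\arg r(\xi)+\frac\pi4+\arg\Gamma(i\nu(\xi))-2\int_{-\infty}^\xi\log(\xi-\xi')\,d\nu(\xi').
\]
\end{theorem}

\begin{proposition}\label{inner}
Let $\nu=\sg|a|^2$, and define $\Xi$ by \eqref{Xi} with this $\nu$ and with $j_k=1$. Let $f_-=ae^{i\phi}$, where $\phi$ is real and each of its derivatives is $\cO(\Lambda)$ in $L^\infty$. Let $f_+=f_-e^{i\Xi}$. Then \eqref{model} has a global solution such that:
\begin{enumerate}
\item[(a)] $V(s)=\tO(1)$ for $|s|\le1/\alpha$;
\item[(b)] $V(s)-f_\pm e^{\mp i\nu\log|s|}=\tO(1/|s|)$ for $1\le\pm s\le1/\alpha$;
\item[(c)] $\int_{|s|\le1/\alpha}\|v(s)\|^2_{L^\infty}\,ds\le C\Lambda$, and, for $2\le R\le1/\alpha$,
\[
\sup_{y'}\int_{|s|\le R}\|v(s,\cdot,y')\|_{L^\infty}^2\,ds\le C\big(\log R+\Lambda^{8/9}\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The integral in \eqref{Xi} acts on $\nu$ as a Fourier multiplier with logarithmic symbol. So $\Xi$ and all its derivatives are bounded, and $f_+$ has the same form as $f_-$.

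\smallskip\noindent\emph{Step 1: the final value problem.}
Let $f=f_+$ and $l=\log s$. We seek an approximate solution of \eqref{eqW} of the form
\[
W_M=e^{-i\nu l}\sum_{j=0}^Ms^{-j}p_j(l,y),\qquad p_0=f,
\]
with $p_j$ polynomial in $l$. The terms of order $s^{-j-1}$ give
\[
(\pa_l-j+\mathcal L)p_j=Q_j,\qquad\mathcal Lp=2i\sg f\RE(\bar fp).
\]
Here $Q_j$ is a polynomial in $l$ determined by $p_0,\dots,p_{j-1}$. We have $\mathcal L^2=0$, and $\mathcal L$ commutes with $\pa_l$. Hence, for $j\ge1$, this equation is solved by a finite Neumann series. Every norm of $p_j$ is bounded by a power of $\Lambda+l$. Thus $V_M=e^{i\pa_1^2/2s}W_M$ satisfies
\[
\|R_M\|_m\le(\Lambda+l)^Cs^{-M-2},\qquad R_M:=\sg T_s(V_M)-i\pa_sV_M,
\]
where $C$ depends on $m$ and $M$.

Fix $m\ge4$. If $s_m$ is a large power of $\Lambda$, depending on $m$ and $M$, then for $s\ge s_m$ and $|I|\le m$ we have $\|V_M\|_m\le s$ and
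\[
\|E_sZ^IV_M\|_{L^\infty}\le(\|a\|_{L^\infty}+1)\,s^{|I|-1/2}.
\]
Consider the map
\[
w\mapsto i\int_s^\infty\big(\sg T_{s'}(V_M+w)-\sg T_{s'}(V_M)+R_M\big)\,ds'
\]
on the unit ball for the norm $\sup_{s\ge s_m}\max_{j\le m}s^{M-j}\|w(s)\|_j$. By Lemma \ref{basic}(i), its linear part has norm at most $C_m/(M-m)$, with $C_m$ independent of $M$. If $M\ge2m+2$, its nonlinear part is $\cO(1/s_m)$, and so is the Lipschitz constant of that part. The contribution of $R_M$ is small. For $M$ large, the map is therefore a contraction. Its fixed point gives a solution $V=V_M+w$ with
\begin{equation}\label{final}
\|V(s)-f_+e^{-i\nu\log s}\|_m\le(\Lambda+\log s)^{C}/s,\qquad s\ge s_m .
\end{equation}
It extends to all $s\in\RR$, smoothly in $y'$, by the standard theory of the cubic equation on the line. By symmetry, there is also a solution with the corresponding behavior $f_-e^{i\nu\log|s|}$ as $s\to-\infty$.

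\smallskip\noindent\emph{Step 2: the two solutions coincide.}
Fix $y'$. Say that a solution has the state $h_\pm$ at $\pm\infty$ if
\[
W(s)-h_\pm e^{\mp i\sg|h_\pm|^2\log|s|}\to0\quad\text{uniformly in }y_1 .
\]
Such a state is unique. Apply Theorem \ref{DZ} to $q(t)=\sg^{1/2}v(2t)$, and also to $\bar q(-t)$. Conjugating the Zakharov--Shabat system shows that the latter has the reflection coefficient $\overline{r(-\xi)}$. Use \eqref{Es} and $\arg\Gamma(i\nu)=\arg\Gamma(1+i\nu)-\pi/2$. We find that every solution in $B^1(\RR)$ has states $h_\pm$, with
\[
\tilde\nu:=\sg|h_\pm|^2=-\frac1{2\pi}\log(1-|r|^2)
\]
and
\[
\arg h_\pm(\xi)=\arg r(\xi)\pm\arg\Gamma(1+i\tilde\nu(\xi))-2\int_{\pm p<0}\log|p|\;\tilde\nu'(\xi+p)\,dp .
\]
So each of the two states determines $r$, and hence the solution. Moreover, $h_-=f_-$ if and only if $h_+=f_-e^{i\Xi}$. The two solutions of Step 1 are therefore equal, and they do not depend on $m$.

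\smallskip\noindent\emph{Step 3: proof of \textup{(c)}.}
Fix $y'$; the norms in this step are taken in $y_1$ or $X$. Let $s_*\ge s_4$ be a large power of $\Lambda$, and set
\[
e(s)=\tfrac12\|\pa_1W\|_{L^2}^2+\tfrac{\sg s}2\big\||W|^2-|a|^2\big\|_{L^2}^2 .
\]
By \eqref{final}, $e(s_*)\le C\Lambda^2$. By \eqref{eqW},
\[
e'=\frac\sg2\big\||W|^2-|a|^2\big\|^2_{L^2}-\frac\sg s\int\pa_1|a|^2\,\IM(\overline W\pa_1W)\ge-\frac Cs\sqrt e .
\]
Hence $e\le C\Lambda^2$ on $[1,s_*]$.

Suppose that $K=\|W\|^2_{L^\infty}\ge4\|a\|^2_{L^\infty}$. Then $|W|^2\ge K/2$ on an interval of length $cK/\|\pa_1W\|^2_{L^2}$, and this gives $K^3\le Ce^2/s$. For $s\ge s_*$, $W$ is bounded by \eqref{final}. Negative times are symmetric. Also, $v$ is bounded in $H^1$, by conservation of mass and energy and by \eqref{final}. Altogether, uniformly in $y'$,
\begin{equation}\label{point}
\|v(s)\|_{L^\infty}^2\le C\min\Big(1,\ \frac1{|s|}+\Big(\frac\Lambda{|s|}\Big)^{4/3}\Big).
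\end{equation}
This proves the first bound in (c).

For the second one, we use the interaction Morawetz estimate \cite{PV} for the defocusing equation on the line:
\[
\iint\big|\pa_X|v|^2\big|^2\,dX\,ds\le C\|v\|^3_{L^2}\sup_s\|\pa_Xv\|_{L^2}.
\]
Since $\|h\|^3_{L^\infty}\le C\|h\|_{L^1}\|h'\|^2_{L^2}$, it gives $\int\|v\|^6_{L^\infty}ds\le C$. By H\"older's inequality, the times $|s|\le\Lambda^{4/3}$ contribute at most $C\Lambda^{8/9}$. By \eqref{point}, the remaining times contribute at most $C(\log R+\Lambda^{8/9})$.

\smallskip\noindent\emph{Step 4: proof of \textup{(a)} and \textup{(b)}.}
Let $Y_j(s,y')=\sum_{|I|\le j}\|Z^IV(s,\cdot,y')\|_{L^2(dy_1)}$. We use the Leibniz rule and the inequality $\|E_sh\|^2_{L^\infty(\RR)}\le C\|h\|_{L^2}\|y_1h\|_{L^2}$. They give
\[
|\pa_sY_j|\le C\|v\|^2_{L^\infty}Y_j+CY_{j-1}^{5/2}Y_j^{1/2},
\]
where the last term is absent for $j\le1$. Fix $m$. At $s=s_{m+1}$, $Y_m$ is $\tO(1)$ uniformly in $y'$, by \eqref{final}. On $|s|\le s_{m+1}$, the Gronwall factor is at most $\exp(C\Lambda^{8/9})$, by (c). Induction on $j\le m$ gives $Y_m=\tO(1)$ on this interval, uniformly in $y'$. The letters $Z$ include the weight $y'$, so $V=\tO(1)$ there. Since $s_{m+1}=\tO(1)$, both (a) and (b) follow from this and \eqref{final}.
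\end{proof}

\subsection{The approximate solution}
Let $u^{\rm out}(t)=ae^{i\Theta(t)}$. Let $V_k$ be given by Proposition \ref{inner}, with $\sg=\gamma g_k$ and $f_\pm=u^{\rm out}(t_k^\pm)$. Choose a smooth cutoff $0\le\zeta\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Near $t_k$, set
\[
u=\zeta(\alpha^{1/2}s)V_k(s)+\big(1-\zeta(\alpha^{1/2}s)\big)u^{\rm out}(t).
\]
Elsewhere, set $u=u^{\rm out}$.

\begin{lemma}\label{app}
On $[0,T]$ we have $u=\tO(1)$ and, for every $m$,
\[
\int_0^T\|i\pa_tu-\gamma N_t(u)\|_m\,dt=\tO(\alpha^{1/2}),\qquad\int_0^T\|U(t)u\|_{L^\infty}^2\,dt\le C\Lambda .
\]
\end{lemma}

\begin{proof}
The first claim follows from (a). For $\sd\ge c\alpha^{1/2}$, the function $u^{\rm out}$ solves $i\pa_tu=\gamma|J|^{-1}|u|^2u$. By Lemma \ref{basic}(iii), its integrated residual there is $\tO(\alpha^{1/2})$.

By \eqref{Nin}, for any $f=\tO(1)$,
\begin{equation}\label{freeze}
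\frac{dt}{ds}N_t(f)=g_kT_s(f)+\tO(\alpha),\qquad|s|\le2\alpha^{-1/2}.
\end{equation}
So the integrated residual of $V_k$ on this range is $\tO(\alpha^{1/2})$ as well.

Consider now the matching zone $\alpha^{-1/2}\le|s|\le2\alpha^{-1/2}$. Since $dt/|J|=g\,ds/|s|$, we have there
\[
|\ell(t)-\ell(t_k)|=g_k\log|s|+\cO(\alpha^{1/2}).
\]
By (b), $V_k-u^{\rm out}=\tO(\alpha^{1/2})$ in this zone. The cutoff therefore adds only $\tO(\alpha^{1/2})$ to the integrated residual.

The last claim follows from \eqref{Nin} and (c) when $|s|\le\alpha^{-1/2}$. For the other times it follows from \eqref{lens}, since $\|M_tu\|_{L^\infty}\le\|a\|_{L^\infty}+o(1)$.
\end{proof}

\subsection{Uniform estimates and conclusion}
We may assume $\delta\le1$. Let $\se=\alpha^{1/2}+\kappa^{1/2}$, so that $\alpha^{1/2}\le\se\le2\alpha^{\delta/2}$. By interpolation, a function that is $\tO(1)$, and whose $L^2$ norm is $\tO(\se)$, is $\tO(\se)$.

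Let $[0,T_*]$ be the largest subinterval of $[0,T]$ on which
\begin{equation}\label{boot}
\|b(t)-u(t)\omega_0\|_4\le1 .
\end{equation}
The estimates below hold on $[0,T_*]$, uniformly in $T_*$.

\smallskip\noindent\emph{Step 1: $b=\tO(1)$.}
By \eqref{boot} and Lemmas \ref{basic} and \ref{app},
\[
\|b\|_4=\tO(1),\qquad\int_0^{T_*}\|\Psi\|^2_{L^\infty}\,dt\le C_1\Lambda .
\]
Let $m\ge5$ and $|I|\le m$. Apply $Z^I$ to \eqref{profile}. The three terms in which all the letters fall on one factor are each bounded by $\|\Psi\|_{L^\infty}^2\|Z^Ib\|_{L^2}$. Any other term is bounded by
\[
C\rho^{-1}\|b\|_{i_1}\|b\|_{i_2+2}\|b\|_{i_3+2},
\]
where $m-1\ge i_1\ge i_2\ge i_3$ and $i_1+i_2+i_3\le m$. For such indices,
\[
(i_1-4)_++(i_2-2)_++(i_3-2)_+\le m-5 .
\]
Log-convexity then bounds the product by $C\|b\|_4^2\|b\|_{m-1}$. Hence
\[
\frac d{dt}\|b\|_m\le3\|\Psi\|^2_{L^\infty}\|b\|_m+C_m\rho^{-1}\|b\|_4^2\|b\|_{m-1}.
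\]
Multiply by $\exp(-3\int_0^t\|\Psi\|^2_{L^\infty})$ and argue by induction on $m$. This gives
\[
\|b\|_m=\tO(\alpha^{-3C_1}),\qquad\text{with $C_1$ independent of $m$.}
\]
Since $\|b\|_0=1$, we have $\|b\|_j\le C\|b\|_m^{j/m}$. As $m$ is arbitrary, $\|b\|_j=\tO(1)$ for every $j$.

\smallskip\noindent\emph{Step 2: projection on the ground mode.}
The conserved energy
\[
\kappa^{-1}\langle\Hz\Psi,\Psi\rangle+\langle\Hx\Psi,\Psi\rangle+\tfrac\alpha2\|\Psi\|^4_{L^4}
\]
is bounded initially. Since $\Hz\ge1-P$, we get $\|(1-P)b\|_0\le C\kappa^{1/2}$. By Step 1, $(1-P)b=\tO(\se)$. Write $Pb=b_0\omega_0$. Lemma \ref{basic}(ii) gives
\begin{equation}\label{b0}
\int_0^{T_*}\|i\pa_tb_0-\gamma N_t(b_0)\|_m\,dt=\tO(\se).
\end{equation}
It remains to estimate $w=b_0-u$, which vanishes at $t=0$. Fix $\eta\in(0,1/2)$ and set $R=\alpha^{-\eta}$. We divide $[0,T_*]$ into the inner intervals $\{|s|\le R\}$ around the focal times, and the outer intervals between them.

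\smallskip\noindent\emph{Step 3: outer intervals.}
On such an interval $[t',t'']$ we have $\sd\ge c\alpha R$. Write
\[
i\pa_tb_0=\gamma|J|^{-1}|b_0|^2b_0+R_0,\qquad i\pa_tu=\gamma|J|^{-1}|u|^2u+R_1,
\]
and let $K=\sup_{[t',t'']}\|w\|_0$. By interpolation and Young's inequality, for $m$ large,
\[
\|w\|_6\le R^{1/2}\|w\|_0+CR^{-(m-6)/12}\|w\|_m\le R^{1/2}K+C\alpha .
\]
Lemma \ref{basic}(iii), Lemma \ref{app} and \eqref{b0} then give
\[
\int_{t'}^{t''}\|R_1\|_{L^\infty}\,dt=\tO(R^{-1}),\qquad\int_{t'}^{t''}\|R_0-R_1\|_0\,dt=\tO\big(\se+R^{-1/2}K\big).
\]
Set $D=|b_0|^2-|u|^2$. The pair $(D,w)$ solves the system
\begin{align*}
\pa_tD&=2\IM\big(\bar b_0(R_0-R_1)+\bar wR_1\big),\\
i\pa_tw&=\gamma|J|^{-1}\big(|b_0|^2w+Du\big)+R_0-R_1 .
\end{align*}
The singular coefficient $|J|^{-1}$ does not appear in the first equation. In the second, the term $|b_0|^2w$ does not change $\|w\|_0$. We integrate the first equation and then the second, using $\int|J|^{-1}\le C\Lambda$. This gives
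\[
K=\tO\big(\|w(t')\|_0+\se+R^{-1/2}K\big).
\]
For small $\alpha$ the last term is absorbed, and $K=\tO(\|w(t')\|_0+\se)$.

\smallskip\noindent\emph{Step 4: inner intervals.}
Here $u=V_k$ solves \eqref{model}. By \eqref{freeze} and \eqref{b0}, $b_0$ solves \eqref{model} up to an error $R_2$ with $\int\|R_2\|_0\,ds=\tO(\se)$. By \eqref{boot}, $\|E_sw\|^2_{L^\infty}\le C/(1+|s|)$. So, for each $y'$,
\[
\pa_s\|w\|_{L^2(dy_1)}\le C\Big(\|E_sV_k(\cdot,y')\|^2_{L^\infty}+\frac1{1+|s|}\Big)\|w\|_{L^2(dy_1)}+\|R_2\|_{L^2(dy_1)} .
\]
By Proposition \ref{inner}(c), the Gronwall factor is $\tO(R^{C_2})$, uniformly in $y'$, with $C_2$ independent of $\eta$. Taking the $L^2$ norm in $y'$ gives, on an inner interval that starts at $t'$,
\[
\sup\|w\|_0=\tO\big(R^{C_2}(\|w(t')\|_0+\se)\big).
\]

\smallskip\noindent\emph{Conclusion.}
If $[0,T]$ contains $k$ focal times, Steps 3 and 4 give $\|w\|_0=\tO(\alpha^{-kC_2\eta}\se)$. Since $\eta$ is arbitrary, $\|w\|_0=\tO(\se)$. By Steps 1 and 2,
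\[
b-u\omega_0=\tO(\se).
\]
For small $\alpha$ this improves \eqref{boot}, so $T_*=T$. As $e^{-it\Hz/\eps^2}$ fixes $u\omega_0$, we obtain $U(t)^{-1}\Psi-u\omega_0=\tO(\se)$ on $[0,T]$.

The same argument applies to \eqref{red}, without the variable $z$ and without Step 2. It gives $U(t)^{-1}\varphi-u=\tO(\alpha^{1/2})$, and \eqref{est1} follows. Away from the focal times we have $u=ae^{i\Theta}$ and $M_tu-u=\tO(\alpha)$, so \eqref{lens} gives \eqref{formula}. \qed

\section{Proof of Theorem \ref{th2}: breakdown at the focus}\label{sec4}

Here $J=\cos t$ and $0\le t<\pi/2$. Set $\sigma=J/\eps^2$. The function $A=M_tU(t)^{-1}\Psi$ solves
\begin{equation}\label{eqA}
i\pa_tA=\frac1{\eps^2}\Hz A-\frac\alpha{2J^2}\pa_y^2A+\frac1J|A|^2A,\qquad A(0)=a\omega_0 .
\end{equation}
In this section $\|\cdot\|$ is the $L^2$ norm. We write
\[
A_\perp=(1-P)A,\qquad\sh=\langle\Hz A,A\rangle,\qquad\varrho=|a|^2,\qquad h=|A|^2-\varrho\,\omega_0^2 .
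\]
We have $\|A_\perp\|=\|(1-P)\Psi\|$ and $\sh=\langle\Hz\Psi,\Psi\rangle\ge\|A_\perp\|^2$. By assumption, $\kappa\ge\log^2\eps$.

\subsection{A modulated energy}
Let $\mathcal W=\iint\varrho\,(\omega_0^2-\gamma)|A|^2$. Since $P(\omega_0^2-\gamma)P=0$, we have $|\mathcal W|\le C\|A_\perp\|$. Define
\[
\mathcal E=\frac{J^2}{\eps^2}\sh+\frac\alpha2\|\pa_yA\|^2+J\Big(\frac12\|h\|^2+\mathcal W\Big),\qquad Y=\sigma^2\sh+\frac1\kappa\|\pa_yA\|^2+\sigma\|h\|^2 .
\]
Young's inequality gives
\begin{equation}\label{coer}
Y\le2\eps^{-2}\mathcal E+C .
\end{equation}
Also $\mathcal E(0)=\frac\alpha2\|a'\|^2\le C\eps^2$. The identity
\[
\tfrac12\|h\|^2+\mathcal W=\tfrac12\|A\|^4_{L^4}-\gamma\iint\varrho|A|^2+\tfrac\gamma2\int\varrho^2
\]
shows that $\mathcal E$ is $J^2$ times the Hamiltonian of \eqref{eqA}, plus explicit terms. Differentiating, we get
\begin{equation}\label{dE}
\mathcal E'=-\mathcal D\sin t-\frac{\gamma\alpha}J\iint\varrho'\,\IM(\bar A\pa_yA),\qquad\mathcal D=2\sigma\sh+\frac12\|h\|^2+\mathcal W .
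\end{equation}
The last term in $\mathcal E'$ is $\cO(\eps^2J^{-1}\kappa^{-1/2}Y^{1/2})$.

The direct bound $\mathcal D\ge-C/\sigma$ would lose a logarithm, which we remove with a normal form. Let $\chi\perp\omega_0$ be the real Schwartz function such that $\Hz\chi=\omega_0^3-\gamma\omega_0$. Then
\[
c_0:=\langle\Hz\chi,\chi\rangle=\int\omega_0^3\chi>0 .
\]
Set
\[
\phi_0=\int A\omega_0\,dz,\qquad\phi_1=\int A\chi\,dz,\qquad\phi_2=\int A\,\Hz\chi\,dz,
\]
and
\[
G=\int\varrho\,\IM(\bar\phi_0\phi_1)\,dy,\qquad L=\int\varrho\,\RE(\bar\phi_0\phi_2)\,dy,\qquad Q_0=c_0\int\varrho^2|\phi_0|^2\,dy .
\]
Then $|G|+|L|\le C\|A_\perp\|$ and $\mathcal W=2L+\cO(\|A_\perp\|^2)$. Completing the square in the form $\langle\Hz\cdot,\cdot\rangle$ gives
\begin{equation}\label{square}
\sigma\sh+2L\ge-Q_0/\sigma .
\end{equation}
Now differentiate $G$ using \eqref{eqA}, and integrate by parts once in $y$. This gives
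\begin{equation}\label{nf}
L=-\eps^2G'-\frac Q\sigma+\cO\big(\sigma^{-2}\kappa^{-1/2}Y^{1/2}\big),
\end{equation}
where
\[
Q=\RE\iint\varrho\,|A|^2A\,(\bar\phi_0\chi-\bar\phi_1\omega_0).
\]
Insert $|A|^2=\varrho\omega_0^2+h$ in $Q$, and use $\|A\|^2_{L^4}\le C+\|h\|$. Next, compute $\iint\varrho^2\omega_0^2|A|^2$ in two ways, once with this formula and once with $A=\phi_0\omega_0+A_\perp$. With $c_1=c_0\int\varrho^3>0$, we obtain
\begin{equation}\label{QQ}
|Q-Q_0|+|Q_0-c_1|\le C\big(\|A_\perp\|+\|h\|+\|h\|^2\big).
\end{equation}

Write $2\sigma\sh+2L=2(\sigma\sh+2L)-2L$, and use \eqref{square}, \eqref{nf} and \eqref{QQ}. Let $\sigma\ge\sigma_0$, with $\sigma_0$ a large constant. Then
\[
\tfrac12\|h\|^2-C\sigma^{-1}(\|h\|+\|h\|^2)\ge-C\sigma^{-2},\qquad\|A_\perp\|^2\le Y/\sigma^2 .
\]
We conclude that
\[
\mathcal D\ge2\eps^2G'-C\sigma^{-2}(1+Y).
\]
Insert this in \eqref{dE} and integrate, by parts for the term $G'\sin t$. On $\{\sigma\ge\sigma_0\}$ we have
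\[
\int\sigma^{-2}\,dt\le\eps^2/\sigma_0,\qquad\int J^{-1}\,dt\le C|\log\eps|\le C\kappa^{1/2}.
\]
Let $Y_*$ be the supremum of $Y$ on this set. Then
\[
\eps^{-2}\mathcal E\le C+C(1+Y_*)/\sigma_0+CY_*^{1/2}.
\]
By \eqref{coer}, for $\sigma_0$ large enough,
\begin{equation}\label{Ybound}
Y\le C\quad\text{and}\quad\mathcal E\le C\eps^2\qquad\text{for }\sigma\ge\sigma_0 .
\end{equation}

\subsection{Loss of mass from the ground mode}
Let $\sigma_1\ge\sigma_0$, and integrate \eqref{nf} over the times for which $\sigma_1\le\sigma\le2\sigma_1$. For small $\eps$, this interval has length at most $2\sigma_1\eps^2$, and on it $\int\sigma^{-1}dt\ge\eps^2\log2$. By \eqref{QQ} and \eqref{Ybound}, we have there
\[
Q\ge c_1-C\sigma_1^{-1/2},\qquad|G|\le C/\sigma_1 .
\]
Fix $\sigma_1$ large. Then $-\int L\,dt\ge c_1\eps^2/2$. Since $|L|\le C\|A_\perp\|$, we get $\sup\|A_\perp\|\ge c/\sigma_1$. This is the first assertion.

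\subsection{Growth of the transversal energy}
The times for which $\kappa^{-1/2}\le\sigma\le\sigma_0$ form an interval of length $\cO(\eps^2)$. On it, $\mathcal D\ge-C$ and $\int J^{-1}dt\le C\log\kappa$. So \eqref{coer}, \eqref{dE} and \eqref{Ybound} give $Y\le C$ for all $\sigma\ge\kappa^{-1/2}$. Next,
\[
\frac d{dt}\|yA\|\le\frac\alpha{J^2}\|\pa_yA\|\le C\frac{\alpha\kappa^{1/2}}{J^2}.
\]
Hence $\|yA\|\le C+C\kappa^{-1/2}/\sigma\le C$ in the same range.

Let $K=1+\sup_t\sh$. Half of the mass of $A$ lies in a set $\{|y|\le C,\ |z|^2\le CK\}$, whose volume is $CK$. Therefore $\|A\|^4_{L^4}\ge c/K$. The transversal virial identity is
\[
\frac d{dt}\IM\iint\bar A\,z\cdot\nabla_zA=\frac1{\eps^2}\big(\|\nabla_zA\|^2-\|zA\|^2\big)+\frac1J\|A\|_{L^4}^4 .
\]
Integrating over $\kappa^{-1/2}\le\sigma\le1$ gives $CK\ge cK^{-1}\log\kappa$. This is the second assertion. \qed

\section{Proof of Theorem \ref{th3}: the transmission law}\label{sec5}

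\subsection{The averaged flow}
The flow $\mathcal F^\tau$ acts on each fiber $A(y,\cdot)$ separately. It is the Hamiltonian flow of $\frac12\mathcal Q$, where
\[
\mathcal Q(f)=\frac1{2\pi}\int_0^{2\pi}\|e^{-i\vartheta\Hz}f\|^4_{L^4(\RR^d)}\,d\vartheta .
\]
For $d=2$ this is the continuous resonant equation of \cite{FGH}; see also \cite{GHT,HT}.

\begin{lemma}\label{flow}
The flow $\mathcal F^\tau$ is global on $\mathcal S(\RR^3)$ and commutes with $e^{i\vartheta\Hz}$. On each fiber it preserves the $L^2$ norm, $\langle\Hz f,f\rangle$ and $\mathcal Q$. For bounded $\tau$, it maps bounded subsets of $\mathcal S$ to bounded subsets.
\end{lemma}

\begin{proof}
Local existence holds because $B^m$ is an algebra for $m\ge2$. The conservation laws follow from the invariances of $\mathcal Q$. Since $d\le2$, the Strichartz estimate gives $\mathcal Q(f)\le C\|f\|^4_{L^2}$. By duality, $F_{av}$ is a bounded trilinear map on $L^2(\RR^d)$.

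Let $Y_m(\tau,y)=\sum_{|I|\le m}\|Z^IA\|_{L^2(dz)}$. Then $Y_0$ is constant in $\tau$, and the Leibniz rule gives
\[
|\pa_\tau Y_m|\le CY_0^2Y_m+CY_{m-1}^3 .
\]
The bounds follow by induction on $m$, uniformly in $y$.
\end{proof}

\subsection{Proof of the theorem}
Choose $T$ with $\mathcal I\subset[0,T]$, and let $m\ge4$. Let $u$ solve $i\pa_tu=\lambda G_t(u)$ with $u(0)=A_0$, where
\[
G_t=\begin{cases}0&\text{if }\sd(t)<\alpha,\\
|J|^{-1}F(t_k/\eps^2,\cdot)&\text{if }\alpha\le|t-t_k|<\eps^2,\\
|J|^{-1}F_{av}&\text{if }\sd(t)\ge\max(\alpha,\eps^2).\end{cases}
\]
The flow of $F(\vartheta,\cdot)$ is $e^{i\vartheta\Hz}\mathcal K^\tau e^{-i\vartheta\Hz}$. So $u(t)$ is obtained from $A_0$ by applying finitely many flows, each for a bounded time. Hence $u$ is bounded in every $B^m$.

On each side of $t_k$, the averaged flow runs for the time $\mu g_k\theta+\cO(\lambda)$. In between, the other flow runs for the time $2\mu g_k(1-\theta)+\cO(\lambda)$. The flows are Lipschitz in $B^m$, with respect to time and data, on the bounded sets involved. Therefore
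\[
\|e^{-it\Hz/\eps^2}u(t)-A(t)\|_m\le C\lambda,\qquad t\in\mathcal I .
\]

We claim that
\begin{equation}\label{res}
\sup_{t\le T}\Big\|\int_0^t\big(\mathcal N_{t'}(u)-G_{t'}(u)\big)\,dt'\Big\|_m\le C .
\end{equation}
The set $\{\sd<\alpha\}$ contributes $\cO(1)$, by Lemma \ref{basic}(ii). Elsewhere, Lemma \ref{basic}(iii) lets us replace $\mathcal N_t$ by $|J|^{-1}F(t/\eps^2,\cdot)$, at the cost $C\alpha\int\sd^{-2}\le C$.

For $\alpha\le|t-t_k|<\eps^2$, we have
\[
\|F(t/\eps^2,u)-F(t_k/\eps^2,u)\|_m\le C|t-t_k|/\eps^2 .
\]
So this set also contributes $\cO(1)$.

On the remaining set we integrate by parts, as in \cite{BCM,BLM}. Let $\mathscr F(\vartheta,f)=\int_0^\vartheta(F-F_{av})$, which is periodic in $\vartheta$. Then
\[
F(t/\eps^2,u)-F_{av}(u)=\eps^2\frac d{dt}\mathscr F(t/\eps^2,u)-\eps^2D_u\mathscr F(t/\eps^2,u)\,\pa_tu .
\]
Since $\|\pa_tu\|_m\le C/\sd$, the contribution is at most $C\eps^2(\sup\sd^{-1}+\int\sd^{-2})$. This is bounded, because $\sd\ge\eps^2$ on this set. The claim \eqref{res} is proved.

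As long as $\|b-u\|_m\le1$, \eqref{profile}, \eqref{res} and Lemma \ref{basic}(ii) give
\[
\|b(t)-u(t)\|_m\le C\lambda+C\int_0^t\lambda\rho^{-1}\|b-u\|_m\,dt' .
\]
Since $\lambda\int_0^T\rho^{-1}\le C$, Gronwall's lemma and a continuity argument give $\|b-u\|_m\le C\lambda$ on $[0,T]$, for small $\alpha$. \qed

\subsection{Proof of Corollary \ref{cor}}
Here $t_1=\pi/2$, $g_1=1$ and $\theta\to1/2$. On polarized data, $\mathcal F^\tau$ is multiplication by $e^{-i\tau\gamma|a|^2}$. So, in the limit, the fiber of $A(t_1^+)$ above $y$ is
\[
\mathcal F^{\mu/2}\big(a(y)e^{-i\mu\gamma|a(y)|^2/2}f_\tau\big),\qquad f_\tau=\omega_0e^{-i\tau\omega_0^2},\qquad\tau=\mu|a(y)|^2 .
\]
A direct computation gives
\[
\langle\Hz f_\tau,f_\tau\rangle=\frac{\tau^2}2\int\omega_0^2\,|\nabla\omega_0^2|^2=\frac{2\tau^2}{9\pi^2}.
\]
The flow $\mathcal F$ preserves the transversal energy, so the first limit follows. This limit is positive, so the outgoing state is not polarized, and $p(\mu)<1$.

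By H\"older's inequality, $|\langle f,\omega_0\rangle|^4\le C\mathcal Q(f)$. Since $\mathcal F$ preserves $\mathcal Q$,
\[
p(\mu)\le C\int|a(y)|^2\,\mathcal Q\big(f_{\mu|a(y)|^2}\big)^{1/2}\,dy .
\]
By dominated convergence, it suffices to show that $\mathcal Q(f_\tau)\to0$ as $\tau\to\infty$. Mehler's formula and the substitution $\vartheta\mapsto\cot\vartheta$ give the representation (see \cite{FGH,GHT})
\[
\mathcal Q(f)=\frac1{2\pi^2}\int_{\RR^2\times\RR^2\times\RR}f(z+p)\,f(z+\varsigma p^\perp)\,\overline{f(z)}\;\overline{f(z+p+\varsigma p^\perp)}\;dz\,dp\,d\varsigma .
\]
For $f=f_\tau$, this is the integral of $e^{-i\tau\Phi}$ against a fixed integrable function, where
\[
\Phi=\omega_0^2(z+p)+\omega_0^2(z+\varsigma p^\perp)-\omega_0^2(z)-\omega_0^2(z+p+\varsigma p^\perp).
\]
The function $\Phi$ is real analytic and not constant, so $\nabla\Phi\ne0$ almost everywhere. The image of an absolutely continuous measure under $\Phi$ is therefore absolutely continuous. The Riemann--Lebesgue lemma gives $\mathcal Q(f_\tau)\to0$. \qed

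\end{document}
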